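\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the homeomorphism groups of solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Homeo(S^1\times D^{n-1})$ be the group of boundary-fixing homeomorphisms of the
solid torus. Budney and Gabai proved that $\pi_{n-4}\Homeo(S^1\times D^{n-1})$ is not
finitely generated when $n\ge 4$. We give a short, self-contained proof. The invariants
are Brouwer degrees, which count triples of points on a vertical line whose images
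again lie on a vertical line. On an explicit barbell family the count is, modulo $2$,
a product of three intersection numbers, each of them odd.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the following theorem of Budney and Gabai
\cite{BG2}.

\begin{thm}\label{main}
For every $n\ge 4$ the group $\pi_{n-4}\Homeo(S^1\times D^{n-1})$ maps onto a free
abelian group of infinite rank, and so is not finitely generated. In particular this
holds for $\pi_0\Homeo(S^1\times D^3)$.
\end{thm}

Homeomorphisms and diffeomorphisms fix the boundary pointwise. The classes we detect
are smooth, so the proof also applies to $\pi_{n-4}\Diff(S^1\times D^{n-1})$. For the
application of the theorem to hyperbolic manifolds, see \cite{BG2}.

The smooth statement was proved in \cite{BG1}. Watanabe \cite{W} obtained it for $n=4$
from a twisted version of Kontsevich's characteristic class. The topological proof in
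\cite{BG2} uses the invariant $W_3$. To define it, one scans a disc by arcs and closes
up a multiple of the induced map on three-point configurations. The result lies in a
rational homotopy group of a configuration space, modulo the ambiguity of the closure.
It is evaluated from diagrams of linked spheres, and then shown to survive in an orbit
configuration space. Lin, Xie and Zhang \cite{LXZ} interpret $W_3$ through a spectral
sequence and extend it to other $4$-manifolds. For even $n\ge6$, infinite generation
also follows from the rational calculations of Fernandes and Mu\~noz-Ech\'aniz
\cite[Theorem 6.6.1]{FM}, which pass to homeomorphisms by smoothing theory.

Our invariants $\lambda_k$ are integers defined directly for homeomorphisms. Single
out one coordinate of $D^{n-1}$ as vertical. Triples of points on a vertical line
depend on $n+2$ parameters, and asking that their images lie on a vertical line imposes
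$2n-2$ conditions. In a family with $n-4$ parameters such triples can therefore be
counted. We prescribe their relative windings around $S^1$ and the order of their
images. This makes the set of solutions compact, so the count is a degree. The proof
uses only the Brouwer degree and elementary transversality. It requires no homotopy
groups or compactifications of configuration spaces, no relations among the invariants,
and no computation of signs.

Several ideas come from \cite{BG1,BG2}. The barbell diffeomorphisms, their construction
by pushing a ball, their effect on a cocore, and the threading of the bar through both
cuffs are all due to Budney and Gabai. So are the ideas of restricting a homeomorphism
to parallel lines, of recording when image points line up in a fixed direction, and of
using distinct covering translates to avoid the diagonals in the topological category.
Related counts are the quadrisecants of \cite{BCSS} and the equivariant triple
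intersections of March\'e and Lescop, on which \cite{W} builds. What is new here is the
definition of $\lambda_k$ as a degree and its evaluation. We neither need nor prove a
formula comparing $\lambda_k$ with $W_3$.

Section \ref{barbell} constructs a family $g^k$ for each $k\ge2$. Section \ref{triples}
defines $\lambda_k$ and shows that $\lambda_k(g^k)$ is odd. Section \ref{homeo} deduces
Theorem \ref{main}.

\section{Barbell diffeomorphisms}\label{barbell}

We work in the universal cover. Put $m=n-1\ge3$ and $I=[0,1]$, and write
$\R^n=\R^m\times\R$, the last factor being \emph{vertical}. Let $e$ be the first
standard basis vector. Two points are \emph{congruent} if they differ by an element of
$\Z e$.

\begin{defn}
A \emph{family} is a continuous map $(s,P)\mapsto f_s(P)$ from $I^{n-4}\times\R^n$ to
$\R^n$ such that each $f_s$ is a homeomorphism commuting with translation by $e$, such
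that $f_s=\id$ for $s\in\partial I^{n-4}$, and such that for some $L$ every $f_s$ is
the identity outside $\R\times[-L,L]^{n-1}$. In a \emph{homotopy} of families a single
$L$ must serve throughout.
\end{defn}

When $n=4$ the cube $I^0$ is a point with empty boundary, and a family is one
homeomorphism.

Fix $k\ge2$. We begin with a barbell in $\R^m$, listing only the first three
coordinates of a point when the others vanish. The \emph{cuffs} $S$ and $S'$ are the
$(m-1)$-spheres of radius $\frac14$ about $(0,0,0)$ and $(0,3,0)$. The \emph{bar} is
the polygonal arc with successive vertices
\[
(0,0,\tfrac14),\ (0,0,1),\ (1,-1,0),\ (1,1,0),\ (k,2,0),\ (k,4,0),\ (0,3,1),\
(0,3,\tfrac14).
\]
It leaves $S$, runs straight through $S+e$ and $S'+ke$ in the $x_2$-direction, and ends
on $S'$. Let $K$ be the union of the cuffs and the bar. Projection to the
$(x_2,x_3)$-plane is injective on the bar, and shows that $K$ has just four pairs of
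distinct congruent points:
\begin{equation}\label{pairs}
\{p,p+e\}\ \text{ for } p=(0,\pm\tfrac14,0),\qquad
\{q,q+ke\}\ \text{ for } q=(0,3\pm\tfrac14,0).
\end{equation}
We will separate these pairs vertically by the function $h(x)=2x_1\sin 2\pi x_2$, which
satisfies
\begin{equation}\label{height}
h(x+je)-h(x)=2j\sin 2\pi x_2 .
\end{equation}

Let $U$ and $V$ be the translates by $(0,\frac14,0)$ and $(0,3+\frac14,0)$ of the solid
cylinder
\[
\Big\{x\in\R^m:\ |x_2|\le\tfrac1{10},\ \ \sum_{i\ne2}x_i^2\le\tfrac1{100}\Big\}.
\]
Such a cylinder is the product of a segment and a disc. We call the segments
\emph{fibres} and the discs \emph{slices}. Its boundary consists of two slices, the
\emph{ends}, and a union of fibres, the \emph{side}. The cylinders $U$, $V$, $U+e$ and
$V+ke$ are disjoint. Each fibre of $U$ crosses $S$ once, transversally, and each fibre
of $V$ crosses $S'$ in the same way. The set $K$ meets $U+e$ and $V+ke$ exactly in
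their axes.

Let $H$ be the closed $\delta$-neighbourhood of $K$. For small $\delta>0$ it has the
following properties.
\begin{itemize}
\item[(H1)] No three distinct points of $H$ are congruent. If $x$ and $x+je$ lie in $H$
for an integer $j\neq0$, then $|j|\in\{1,k\}$ and $|h(x+je)-h(x)|>1$. If in addition
$h(x+je)>h(x)$, then $j=1$ implies $x\in U$, and $j=k$ implies $x\in V$.
\item[(H2)] $H$ misses the ends of $U$ and $V$, and the sides of $U+e$ and $V+ke$.
\item[(H3)] If a smooth path in $H$ from $U$ to $V$ is transverse to a slice of $U+e$
or of $V+ke$, then it meets that slice an odd number of times.
\end{itemize}
Indeed, by compactness each congruent pair in $H$ is close to one of the four pairs
\eqref{pairs}. These have different $x_2$-coordinates, and (H1) follows using
\eqref{height}. Property (H2) is inherited from $K$. In (H3), the slice meets $H$ in a
cross-section of the tube around the bar. This disc cuts $H$ into two pieces, one on
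each side of it, containing $H\cap U$ and $H\cap V$ respectively.

Next we push the ball inside $S$ around $S'$. Let $\alpha$ be the axis of $U$. A zero
of a smooth map is \emph{nondegenerate} if the derivative there is invertible.

\begin{lem}\label{push}
There are diffeomorphisms $\phi_w$ of $\R^m$, depending smoothly on $w\in I^{n-3}$, and
a fibre $\beta$ of $V$, with the following properties. Each $\phi_w$ is the identity
outside $H$, and $\phi_w=\id$ for $w$ near $\partial I^{n-3}$. The map
\[
I^{n-3}\times\alpha\times\beta\to\R^m,\qquad (w,a,b)\mapsto\phi_w(a)-b,
\]
has an odd number of zeros, all nondegenerate.
\end{lem}

\begin{proof}
Let $C$ be the closed ball of radius $\frac14-\delta$ about the origin, and let $O$ be
the interior of $H\cup C$. Then $O$ is connected and contains $C$ and $S'$. One
endpoint $a_0$ of $\alpha$ lies in $C$, and the other lies outside $O$. Choose a smooth
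map $\gamma\colon I^{n-3}\times I\to O$, equal to $a_0$ near the boundary, which as a
map of an $(m-1)$-sphere is freely homotopic in $O$ to the inclusion of $S'$. Define
affine maps of $\R^m$ by
\[
\iota_{w,r}(x)=\gamma(w,r)+\rho(w,r)(x-a_0).
\]
Here $\rho$ is a smooth function to $(0,1]$ which equals $1$ near the boundary, and is
so small where $\gamma\ne a_0$ that $\iota_{w,r}(C)\subset O$ for all $(w,r)$.

Multiply the velocity field $(\partial_r\iota_{w,r})\circ\iota_{w,r}^{-1}$ by a fixed
bump function, compactly supported in $O$ and equal to $1$ on all the balls
$\iota_{w,r}(C)$. Integrating in $r$ gives diffeomorphisms $\Phi_{w,r}$ supported in
$O$. They agree with $\iota_{w,r}$ on $C$, and are the identity when $r=0$ or $w$ is
near $\partial I^{n-3}$. Put $\phi_w=\Phi_{w,1}$. It fixes $C$ pointwise, so it is the
identity outside $H$.

By Sard's theorem we can choose a fibre $\beta$ of $V$ to which $(w,a)\mapsto\phi_w(a)$
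is transverse. The map $(w,r,a)\mapsto\Phi_{w,r}(a)$ sends the cube
$I^{n-3}\times I\times\alpha$ into $O\cup\alpha$, which misses $\partial\beta$. Hence
the boundary of the cube has even intersection number with $\beta$. On the face $a=a_0$
the map is $\gamma$, whose intersection number with $\beta$ is that of $S'$, and so is
odd. Every other face, apart from $r=1$, maps into $\alpha$ and misses $\beta$.
Therefore the face $r=1$ meets $\beta$ an odd number of times.
\end{proof}

Write $w=(s,z)\in I^{n-4}\times I$. We use $z$ as a vertical coordinate on the
thickened graph
\[
W=\{(x,h(x)+z):x\in H,\ z\in I\}\subset\R^n,
\]
and define $g_s\colon W\to W$ by
\begin{equation}\label{g}
g_s\big(x,\,h(x)+z\big)=\big(\phi_{s,z}(x),\,h(\phi_{s,z}(x))+z\big).
\end{equation}
This extends by the identity to a diffeomorphism of $\R^n$. By (H1) the translates
$W+je$, $j\in\Z$, are disjoint. Repeating \eqref{g} on each of them, and using the
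identity elsewhere, we obtain a smooth family $g=g^k$.

\section{Vertical triples and the $g^k$ diffeomorphisms}\label{triples}

In this section we associate an integer $\lambda_k(f)$ to every family $f$ and prove
the following.

\begin{thm}\label{odd}
For every $k\ge2$ the integer $\lambda_k(g^k)$ is odd.
\end{thm}

We first recall the Brouwer degree \cite[IV.5 and VIII.4]{D}. Let $X$ be an oriented
smooth $d$-manifold, let $\Omega\subset X$ be open, and let $F\colon\Omega\to\R^d$ be
continuous with compact zero set. Then $F$ has a degree $\deg F\in\Z$ over $0$. It is
unchanged on restricting $F$ to an open neighbourhood of its zeros, and is additive
over disjoint unions of open sets. If $F$ is smooth with nondegenerate zeros, it is
their signed count. Finally, if $\Omega$ is open in $X\times I$ and
$F\colon\Omega\to\R^d$ is continuous with compact zero set, then the restrictions of
$F$ to the levels $\tau\in I$ all have the same degree. (Locally in $\tau$ one can
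shrink $\Omega$ to a product, so this is the usual homotopy invariance.)

\begin{defn}
Let $f$ be a family, let $k\ge2$, and put $(c_1,c_2,c_3)=(k,0,-1)$. The manifold
\[
X=(0,1)^{n-4}\times\big((\R^m\times\R^m)/\Z(e,e)\big)\times\R^3
\]
has dimension $3m$ and is oriented by its coordinates. For
$(s,x,y,t_1,t_2,t_3)\in X$ write $f_s(x,t_i)=(v_i,u_i)\in\R^m\times\R$. Let
$\Omega_f\subset X$ be the open set on which
\begin{equation}\label{order}
t_1<t_2<t_3\qquad\text{and}\qquad u_2<u_3<u_1 .
\end{equation}
Define $F_f\colon\Omega_f\to\R^{3m}$ by $F_f=(v_i-y-c_ie)_{i=1,2,3}$, and set
$\lambda_k(f)=\deg F_f$.
\end{defn}

Thus a zero of $F_f$ is a triple of points over $x$ whose images lie over $y+ke$, $y$
and $y-e$. In $\R^n/\Z e$ these images are on one vertical line.

\begin{prop}\label{invariant}
The zero set of $F_f$ is compact, so $\lambda_k(f)$ is defined. It depends only on the
homotopy class of the family $f$.
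\end{prop}

\begin{proof}
Allow $s\in\partial I^{n-4}$ and weak inequalities in \eqref{order}. This makes the set
of solutions of $v_i=y+c_ie$ closed, and we claim that it adds no solutions. The $v_i$
are distinct, so $f_s\ne\id$ and the $t_i$ are distinct. If $u_i=u_j$, then
$f_s(x,t_i)=f_s(x+(c_i-c_j)e,t_j)$, so $i=j$ by injectivity. This proves the claim.

It remains to bound the solutions. Since $f_s$ is a bijection supported in
$\R\times[-L,L]^{n-1}$, we have $u_i=t_i$ whenever either number lies outside $[-L,L]$.
If $t_1<-L$, then $u_2<u_1=t_1$ gives $t_2=u_2<t_1$, which is false. If $t_3>L$, then
$u_1>u_3=t_3$ gives $t_1=u_1>t_3$, which is also false. So all $t_i$ lie in $[-L,L]$.
The line over $x$ meets the support of $f_s$, so $x$ is bounded modulo $\Z e$. Lastly,
$y=v_2$ is a continuous function of $(s,x,t_2)$.

The same argument applies with an extra parameter $\tau\in I$, and gives homotopy
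invariance.
\end{proof}

We now locate the zeros for $g=g^k$. They turn out to follow a single pattern. Before
$g_s$ is applied, points $1$ and $2$ lie in the thickened cuff $S$, and point $3$ lies
above them in a translate of the thickened bar. Afterwards, modulo $\Z e$, points $2$
and $3$ lie in the thickened cuff $S'$, and point $1$ lies above them in the bar. To
state this precisely, let
\[
E=I^{n-4}\times U\times V\times\{0\le z_1\le z_2\le z_3\le1\},
\]
and define $G\colon E\to\R^{3m}$ by
\[
G(s,x,y,z_1,z_2,z_3)=\big(\phi_{s,z_1}(x)-y-ke,\ \ \phi_{s,z_2}(x)-y,\ \
\phi_{s,z_3}(x+e)-y\big).
\]

\begin{lem}\label{locate}
The change of variables
\[
t_1=h(x)+z_1,\qquad t_2=h(x)+z_2,\qquad t_3=h(x+e)+z_3
\]
carries the zeros of $G$ bijectively to the zeros of $F_g$, and identifies $G$ with
$F_g$ near them.
\end{lem}

\begin{proof}
At a zero of $G$, each of $x$ and $x+e$ is moved by some $\phi_{s,z}$, and so lies in
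the interior of $H$. Hence \eqref{g} applies nearby, and turns the formula for $F_g$
into that for $G$. The equation $G=0$ forces $z_1\ne z_2$ and $z_2\ne z_3$, and gives
\[
u_1=h(y+ke)+z_1,\qquad u_2=h(y)+z_2,\qquad u_3=h(y)+z_3 .
\]
Since $2\sin2\pi x_2>1$ on $U\cup V$, the inequalities \eqref{order} follow from
\eqref{height}. The change of variables is injective, because $U$ contains no two
congruent points.

Conversely, take a zero of $F_g$. Then $g_s$ displaces $P_i=(x,t_i)$ horizontally by
$y-x+c_ie$. Suppose that some $P_l$ is fixed. Each of the other two points is then
displaced horizontally by $(c_i-c_l)e\ne0$, within a translate of $W$. So for both
$i\ne l$ the congruence class of $x$ contains two points of $H$ at distance
$|c_i-c_l|$. This contradicts (H1), since the distances $1$, $k$ and $k+1$ between the
$c_i$ are all different.

Thus each $P_i$ is congruent to a point $(p_i,h(p_i)+z_i)$ of $W$. Putting
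$q_i=\phi_{s,z_i}(p_i)\in H$, we have
\[
t_i=h(p_i)+z_i,\qquad u_i=h(q_i)+z_i,\qquad q_i-p_i=y-x+c_ie .
\]
The $p_i$ are congruent to $x$ and the $q_i$ to $y$. By (H1), two of the $p_i$
coincide, and so do two of the $q_i$. Since $(q_1-q_3)-(p_1-p_3)=(k+1)e$, property (H1)
excludes both $p_1=p_3$ and $q_1=q_3$. It also excludes $q_1=q_2$, for then $u_3$,
which is between $u_2$ and $u_1$, would lie in both $h(q_1)+I$ and $h(q_3)+I$. Hence
$q_2=q_3$, which gives $p_3=p_2+e$. This leaves $p_1=p_2$, which gives $q_1=q_2+ke$.

By (H1), the inequalities $t_2<t_3$ and $u_2<u_1$ now imply $p_2\in U$ and $q_2\in V$.
The inequalities $t_1<t_2$ and $u_2<u_3$ say that $z_1<z_2<z_3$. Since
$(x,y)=(p_2,q_2)$ modulo $\Z(e,e)$, our zero comes from a zero of $G$.
\end{proof}

\begin{lem}\label{count}
The map $G$ has no zeros on $\partial E$, and its degree on the interior of $E$ is odd.
\end{lem}

\begin{proof}
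We deform the three equations so that they can be solved one at a time. By Lemma
\ref{push}, there is an odd number of quadruples $(s,z_2,a,b)$ with $a\in\alpha$,
$b\in\beta$ and $\phi_{s,z_2}(a)=b$. Each determines two paths in $H$, both running
from $a$ to $b$:
\[
\mu(z)=\phi_{s,z}(a)\quad(0\le z\le z_2),\qquad
\nu(z)=\phi_{s,z}^{-1}(b)\quad(z_2\le z\le1).
\]
By Sard's theorem there are slices $A$ of $U$ and $B$ of $V$ such that every $\mu$ is
transverse to $B+ke$ and every $\nu$ is transverse to $A+e$.

For $x\in U$, let $x'$ and $x''$ move linearly, as $\tau$ goes from $0$ to $1$, from
$x$ to its orthogonal projections on $\alpha$ and on $A$ respectively. For $y\in V$,
define $y'$ and $y''$ in the same way using $\beta$ and $B$. Set
\[
G_\tau=\big(\phi_{s,z_1}(x')-y''-ke,\ \ \phi_{s,z_2}(x')-y',\ \
\phi_{s,z_3}(x''+e)-y'\big),
\]
so that $G_0=G$.

Consider a zero of $G_\tau$. The points $x'$, $y'$, $x''+e$ and $y''+ke$ lie in four
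disjoint cylinders, so they are distinct. It follows that $z_1\ne z_2$, that
$z_2\ne z_3$, and that no $\phi_{s,z_i}$ is the identity. Hence
$s\notin\partial I^{n-4}$ and $0<z_1<z_2<z_3<1$. It also follows that all four points
lie in $H$. If $x$ were on an end of $U$ then so would be $x'$, and if $x$ were on the
side of $U$ then $x''+e$ would be on the side of $U+e$. Both are excluded by (H2), and
the same reasoning applies to $y$. Thus no $G_\tau$ has a zero on $\partial E$, and
$\deg G=\deg G_1$.

At $\tau=1$, the pairs $(x',x'')\in\alpha\times A$ and $(y',y'')\in\beta\times B$ are
coordinates on $U$ and $V$. The middle equation of $G_1=0$ says that $(s,z_2,x',y')$ is
one of the quadruples above. Given the quadruple, the other two equations are
\[
\mu(z_1)=y''+ke\qquad\text{and}\qquad\nu(z_3)=x''+e ,
\]
in the separate unknowns $(z_1,y'')\in[0,z_2]\times B$ and
$(z_3,x'')\in[z_2,1]\times A$. Each has an odd number of solutions, by (H3). The number
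of zeros of $G_1$ is therefore a sum of an odd number of odd integers.

Finally, these zeros are nondegenerate. Take the middle equation first, and group the
variables as $(s,z_2,x',y')$, $(z_1,y'')$, $(z_3,x'')$. The derivative of $G_1$ is then
block triangular. Its first diagonal block is invertible by Lemma \ref{push}. The other
two are
\[
\dot\mu\,dz_1-dy''\qquad\text{and}\qquad D\phi_{s,z_3}\,(dx''-\dot\nu\,dz_3),
\]
which are invertible by the choice of $B$ and $A$. Hence $\deg G_1$ is odd.
\end{proof}

Lemmas \ref{locate} and \ref{count} show that $\lambda_k(g^k)=\pm\deg G$ is odd, which
proves Theorem \ref{odd}.

\section{Homeomorphisms of $S^1\times D^{n-1}$}\label{homeo}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S^1=\R/\Z$. An element of $\Homeo(S^1\times D^{n-1})$ has a unique lift to
$\R\times D^{n-1}$ that fixes the boundary. This lift commutes with translation by $e$
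and extends by the identity to $\R^n$. In this way, representatives of classes in
$\pi_{n-4}\Homeo(S^1\times D^{n-1})$ are exactly the families supported in
$\R\times D^{n-1}$, and the group law is pointwise composition. By Proposition
\ref{invariant}, each $\lambda_k$ is a well-defined function on this group.

Conjugation by dilations and translations of the last $n-1$ coordinates shows that
every family is homotopic to one supported in $\R\times B$, for any prescribed ball
$B\subset\R^{n-1}$. Applying this to $g^k$, we see from Theorem \ref{odd} that
$\lambda_k$ takes a nonzero value on $\pi_{n-4}\Homeo(S^1\times D^{n-1})$.

The same observation shows that $\lambda_k$ is a homomorphism. After homotopies, two
families $f$ and $f'$ are supported in $\{x_2<0\}$ and $\{x_2>0\}$ respectively. Then
$F_{ff'}$ agrees with $F_f$ where $x_2<0$ and with $F_{f'}$ where $x_2>0$. A vertical
line that is fixed pointwise contributes no zeros, so
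$\lambda_k(ff')=\lambda_k(f)+\lambda_k(f')$.

By periodicity and compactness, a given family $f$ moves all points by at most some
distance $R$. At a zero of $F_f$ we have $k=|v_1-v_2|\le2R$. So $\lambda_k(f)=0$ for
$k>2R$, and we obtain a homomorphism
\[
(\lambda_2,\lambda_3,\dots)\colon\ \pi_{n-4}\Homeo(S^1\times D^{n-1})\longrightarrow
\bigoplus_{k\ge2}\Z .
\]
Its image is free abelian, being a subgroup of a free abelian group. Since no
$\lambda_k$ vanishes identically, the image is not contained in the sum of finitely
many factors. It therefore has infinite rank.
\end{proof}

\end{document}
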